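\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Zol}{\.Zo{\l}\k{a}dek}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Resonant saddles and Hilbert modular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit a cubic planar vector field with integer coefficients and
an integrable $4:-5$ resonant saddle which none of the algebraic
mechanisms of the resonant center problem explains.  The field has no
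Liouvillian first integral, no algebraic change of variables makes it
a Riccati equation, and the saddle is not an algebraic pull-back of a
regular point or of a node.  In higher degrees, we obtain such examples
for every resonance $p:-q$.  The first integral is an equivariant
function for the Hilbert modular group of $\Q(\sqrt5)$, and the
obstruction to algebraic reduction comes from the rigidity of
variations of Hodge structure.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $V$ be a polynomial vector field on $\C^2$, and let $p,q$ be
coprime positive integers.  A singular point $z$ of $V$ is a {\em
$p:-q$ resonant saddle} if the eigenvalues at $z$ have ratio $-p/q$.
It is {\em integrable} if $V$ has a non-constant holomorphic first
integral near $z$.  A real nondegenerate center is, after
complexification, an integrable $1:-1$ saddle.  \Zol{} \cite{Z2}
extended Poincar\'e's center problem to all resonances.

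By an {\em algebraic germ} we mean a germ of a holomorphic map between
smooth algebraic surfaces which is given by algebraic functions and has
generic rank two.  Integrability imposes infinitely many equations on
the finitely many coefficients of $V$, so one expects it to have a
global cause.  The following algebraic causes are known.

\begin{enumerate}
\item[(L)] The field $V$ has a Liouvillian first integral.  This
includes all first integrals obtained by the method of Darboux.

\item[(R)] On some open set, an algebraic change of variables turns the
equation of the orbits into a Riccati equation.

\item[(A)] The field is {\em algebraically reducible} at $z$.  That is,
there are an algebraic germ $\pi:(\C^2,z)\to(\C^2,0)$, analytic
coordinates $\xi,\eta$ at $0$, and coprime integers $m\ge1$, $n\ge0$,
such that $\pi^*(\eta^m/\xi^n)$ is a first integral of $V$.
\end{enumerate}

For $n=0$, condition (A) says that the foliation is the pull-back of a
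regular one.  This is the mechanism studied by Christopher-Schlomiuk
\cite{CS}, and it includes algebraic reversibility.  For $n>0$, it
includes the blow-down of a saddle to a linearizable node.  Other nodes
give nothing further, see Remark~\ref{rem:nodes}.

A conjecture going back to \Zol, see \cite{Z1,CS,LZ}, asserts that a
real polynomial center is algebraically reversible or integrable by
quadratures.  Llibre-\Zol{} \cite{LZ} showed that the complex problem
behaves differently from the real one.  Quadratic resonant saddles were
studied by Fronville-Sadovski-\Zol{} \cite{FSZ},
Christopher-Marde\v{s}i\'c-Rousseau \cite{CMR}, and
Christopher-Rousseau \cite{CR}, using Darboux factors, Riccati
equations, blow-downs, and the holonomy of invariant lines.  This work
leads to the resonant form of the question: does every integrable
resonant saddle of a polynomial vector field satisfy (L), (R), or (A)?
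The answer is negative already in degree three.

\begin{thm} \label{thm:cubic}
The cubic system
\begin{equation} \label{eq:cubic}
\begin{aligned}
\dot x&=-x^3-3x^2y+6xy^2-16x^2+38xy-20y^2,\\
\dot y&=y\,(x^2-7xy+9y^2-4x+7y)
\end{aligned}
\end{equation}
has an integrable $4:-5$ resonant saddle at $(-16,0)$, and satisfies
none of {\rm (L)}, {\rm (R)}, {\rm (A)} there.
\end{thm}

If the degree is not restricted, the same construction covers every
resonance.

\begin{thm} \label{thm:all}
For all coprime positive integers $p,q$, there is a polynomial vector
field with integer coefficients having an integrable $p:-q$ resonant
saddle which satisfies none of {\rm (L)}, {\rm (R)}, {\rm (A)}.
\end{thm}

We do not decide the question for cubic systems with resonance $1:-1$,
nor for quadratic systems with arbitrary resonance.

The proofs use the Hilbert modular surface $S$ of $\Q(\sqrt5)$.
Building on Hirzebruch's description of this surface \cite{Hi},
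Mendes-Pereira \cite{MP} found plane models of its two modular
foliations.  Touzet \cite{To} showed that modular foliations are not
pull-backs of Riccati foliations, and Cousin \cite{Co} constructed a
further explicit example from a section of a flat $\PP^1$-bundle.  The
modular foliations are regular on the bidisk.  We use a different
section of the flat bundle, for which the first integral has a Morse
point over a quotient singularity of order five of $S$.  The resulting
foliation has a cubic model, and the saddle of \eqref{eq:cubic} lies on
an exceptional curve over that singularity.

Section~\ref{sec:conn} contains all of the computations.  In
Section~\ref{sec:equiv} we identify the first integral with a function
on the bidisk and exclude (L) and (R).  In Section~\ref{sec:red} we
prove a criterion which excludes (A).

\section{A Flat Connection} \label{sec:conn}

In this section we construct a foliation $\F$ with a Morse point on a
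five-fold cover, and show that \eqref{eq:cubic} is a birational model
of $\F$.

\subsection{Preliminaries}
Let $K=\Q(\sqrt5)$ and $\Gamma=\SL_2(\OO_K)$.  The two real embeddings
of $K$ give an action of $\Gamma$ on $\HH^2$, with coordinates
$\tau=(\tau_1,\tau_2)$.  The quotient $S$ is a quasi-projective
surface, and every $\Gamma$-invariant meromorphic function on $\HH^2$
is a rational function on $S$.  The principal congruence subgroup
$\Gamma'$ of level $3$ acts freely, and $S'=\HH^2/\Gamma'$ carries a
family of abelian surfaces with multiplication by $\OO_K$.  See
\cite{vdG} for these facts.

On $\C^3$, with coordinates $a,b,c$, consider the vector fields
\begin{align*}
E&=a\,\partial_a+3b\,\partial_b+5c\,\partial_c,\\
X&=3b\,\partial_a+(c-8a^2b)\,\partial_b+(5ab^2-20a^2c)\,\partial_c,\\
Y&=c\,\partial_a+(ab^2-4a^2c)\,\partial_b+(15b^3-20abc)\,\partial_c.
\end{align*}
They form a basis of the logarithmic fields along the discriminant of
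the icosahedral reflection group, compare \cite{Du}.  Modulo $E$, the
fields $X$ and $Y$ define foliations of the weighted plane
$\PP(1,3,5)$.  In the chart $a=1$ these are given by
\begin{align*}
X_1=X-3bE&=(c-8b-9b^2)\,\partial_b+(5b^2-15bc-20c)\,\partial_c,\\
Y_1=Y-cE&=(b^2-3bc-4c)\,\partial_b+(15b^3-20bc-5c^2)\,\partial_c.
\end{align*}
In the coordinates $(-b,4c)$, they are the foliations ${\mathcal H}_2$
and ${\mathcal H}_3$ of \cite{MP}.  We use the following result of that
paper.

\begin{thm}[Mendes-Pereira] \label{thm:MP}
There is a birational map $\beta:\PP(1,3,5)\dashrightarrow S$ which,
for a suitable numbering of the factors of $\HH^2$, takes the
foliations of $X$ and $Y$ to the foliations $d\tau_1=0$ and
$d\tau_2=0$ respectively.
\end{thm}

\subsection{The linear system}
Put $P=ab$, $Q=ac-b^2$, and $R=bc$.  Then
\begin{equation} \label{eq:bracket}
[E,X]=2X,\qquad [E,Y]=4Y,\qquad [X,Y]=4Q\,E+2P\,X-12a^2\,Y.
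\end{equation}
Indeed, both sides of the last equation have the components
\begin{gather*}
2ab^2-8a^2c,\qquad -12b^3+14abc-28a^3b^2+48a^4c,\\
20ac^2-20b^2c-170a^2b^3+200a^3bc.
\end{gather*}
Consider the following system for a pair of functions $(u,v)$:
\begin{equation} \label{eq:system}
\begin{aligned}
Eu&=-2u,&\qquad Xu&=6a^2u,&\qquad Yu&=3Pu+v,\\
Ev&=2v,& Xv&=Qu-6a^2v,& Yv&=Ru-3Pv.
\end{aligned}
\end{equation}

\begin{prop} \label{prop:flat}
The system \eqref{eq:system} is completely integrable on the open set
where $E,X,Y$ are linearly independent.
\end{prop}
\begin{proof}
The system is weighted homogeneous, so it is compatible with the first
two relations in \eqref{eq:bracket}.  For the third, we have
$Y(a^2)=2ac$ and
\[
3X(P)+Q-12ac=-8Q-24a^2P,\qquad X(R)-Y(Q)=8PQ-24a^2R.
\]
Using these identities and \eqref{eq:system}, one finds that the
operators $XY-YX$ and $4QE+2PX-12a^2Y$ both act by
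\begin{align*}
u&\mapsto -(8Q+24a^2P)\,u-12a^2v,\\
v&\mapsto (2PQ-12a^2R)\,u+(8Q+24a^2P)\,v. \qedhere
\end{align*}
\end{proof}

Let $(u_1,v_1)$, $(u_2,v_2)$ be a local basis of solutions.  The system
has trace zero, so $\delta=u_2v_1-u_1v_2$ is a non-zero constant.  The
ratios $u_2/u_1$ and $v_2/v_1$ are killed by $E$, and
\begin{equation} \label{eq:ratios}
X\Bigl(\frac{u_2}{u_1}\Bigr)=0,\quad
Y\Bigl(\frac{u_2}{u_1}\Bigr)=-\frac{\delta}{u_1^2},\quad
X\Bigl(\frac{v_2}{v_1}\Bigr)=\frac{\delta Q}{v_1^2},\quad
Y\Bigl(\frac{v_2}{v_1}\Bigr)=\frac{\delta R}{v_1^2}.
\end{equation}
Let $\F$ be the foliation of $\PP(1,3,5)$ defined by $RX-QY$.  By
\eqref{eq:ratios}, the ratio $v_2/v_1$ is a first integral of $\F$.  We
also write $\F$ for the corresponding foliations of $S$ and $S'$.

Let $j:\C^2\to\PP(1,3,5)$ be the map $(a,b)\mapsto[a:b:1]$.  It is the
quotient by the action $(a,b)\mapsto(\epsilon a,\epsilon^3b)$ of the
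fifth roots of unity, which is free away from the origin.

\begin{prop} \label{prop:morse}
There is a basis of solutions, holomorphic near $(0,0,1)$, such that on
the plane $c=1$ we have
\[
u_1/u_2=a+O(2)\quad\text{and}\quad k:=v_2/v_1=ab+O(3).
\]
\end{prop}
\begin{proof}
At $(0,0,1)$ we have $E=5\partial_c$, $X=\partial_b$, and
$Y=\partial_a$, so Proposition~\ref{prop:flat} applies.  Take the
solutions with values $(u_1,v_1)=(0,1)$ and $(u_2,v_2)=(1,0)$ there.
Then $\delta=1$.  Since $X(u_1/u_2)=0$ and $Y(u_1/u_2)=1/u_2^2$, the
first expansion holds.  On $c=1$ we have $Q=a-b^2$ and $R=b$.  So
\eqref{eq:ratios} gives $dk(0)=0$, and then $\partial_bk=a+O(2)$ and
$\partial_ak=b+O(2)$.
\end{proof}

\subsection{The cubic model}
In the chart $a=1$, put
\begin{equation} \label{eq:change}
s=\frac{c}{b^2},\qquad y=\frac{(4s-5)^2}{s^3b},\qquad x=sy.
\end{equation}
The map $(b,c)\mapsto(x,y)$ is birational.

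\begin{prop} \label{prop:model}
In the coordinates $(x,y)$, the foliation $\F$ is given by
\eqref{eq:cubic}.  The map $j$ becomes
\begin{equation} \label{eq:j}
x=a(4a-5b^2)^2/b,\qquad y=b(4a-5b^2)^2.
\end{equation}
\end{prop}
\begin{proof}
In the coordinates $(s,b)$ of the chart $a=1$, we have
\begin{align*}
X_1&=\bigl(5-4s+(3s-2s^2)b\bigr)\partial_s
+b\bigl((s-9)b-8\bigr)\partial_b,\\
b^{-1}Y_1&=\bigl((4s-5)(2s-3)+s^2b\bigr)\partial_s
+b\,(1-4s-3sb)\,\partial_b.
\end{align*}
Hence $b^{-3}(RX_1-QY_1)=sX_1+(1-s)b^{-1}Y_1$ is the system
\[
\dot s=-(4s-5)(2s^2-4s+3)-s^2(3s-4)b,\qquad
\dot b=b\bigl(4s^2-13s+1+4s(s-3)b\bigr).
\]
From \eqref{eq:change},
\[
\frac{\dot y}{y}=\frac{15-4s}{s(4s-5)}\,\dot s-\frac{\dot b}{b}.
\]
Substitute $b=(4s-5)^2/(s^3y)$, multiply the field by $sy/(4s-5)$, and
use the identities
\begin{align*}
(4s-15)(2s^2-4s+3)-s(4s^2-13s+1)&=(4s-5)(s^2-7s+9),\\
(4s-15)(3s-4)-4(s-3)(4s-5)&=s(7-4s).
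\end{align*}
The result is
\[
\dot s=-s(2s^2-4s+3)y-(3s-4)(4s-5),\qquad
\dot y=y\bigl((s^2-7s+9)y-4s+7\bigr).
\]
Multiplying by $y$ and putting $x=sy$ gives \eqref{eq:cubic}.

The point $[a:b:1]$ has coordinates $(b/a^3,1/a^5)$ in the chart $a=1$.
Inserting these in \eqref{eq:change} gives $s=a/b^2$ and \eqref{eq:j}.
\end{proof}

\section{Equivariant Functions} \label{sec:equiv}

We now express the first integral of $\F$ on $\HH^2$, and show that it
is essentially the only first integral with an algebraic Schwarzian
derivative.  Throughout, $\Gamma$ acts on $\PP^1$ by the first
embedding of $K$.

\subsection{Monodromy}
Let $Z$ be a smooth connected quasi-projective variety.  A morphism
$Z\to S'$ lifts to a map $\tau:\widetilde Z\to\HH^2$ on the universal
cover, equivariant for a representation $\rho:\pi_1(Z)\to\Gamma'$.  The
next lemma is a standard consequence of two theorems of Deligne.

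\begin{lem} \label{lem:hodge}
Let $(\tau,\rho)$ and $(\tau',\rho')$ come from non-constant morphisms
$Z\to S'$.
\begin{enumerate}
\item The image of $\rho$ is Zariski dense in $\SL_2(\C)$, under either
embedding of $K$.

\item Suppose that $g\in\PGL_2(\C)$ and $\rho'=g\rho g^{-1}$ as actions
on $\PP^1$.  Then $g\in\PGL_2(K)$ and $\tau'=g\tau$, where $g$ acts on
the two coordinates by the two embeddings.
\end{enumerate}
\end{lem}
\begin{proof}
The family of abelian surfaces over $Z$ defines a variation of Hodge
structure with monodromy $\rho$.  Its complexification is
$L_1\oplus L_2$, with one summand of rank two for each embedding of
$K$, and $\tau_i$ records the Hodge line of $L_i$.

(1) If the image of $\rho$ were finite, then $\tau$ would give a
holomorphic map from a finite cover of $Z$ to a bounded domain, and
would be constant.  So the identity component of the algebraic
monodromy group is non-trivial.  It is semisimple by
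\cite[4.2.9]{De}, and hence maps onto $\SL(L_i)$ for at least one $i$.
Thus the image of $\rho$ is not virtually solvable, and it is Zariski
dense under both embeddings.

(2) Lift $g$ to a matrix.  Elements of $\Gamma'$ have trace congruent
to $2$ modulo $3$, so $\rho'=g\rho g^{-1}$ holds without a sign.  The
equations $\rho'(\gamma)g=g\rho(\gamma)$ are linear over $K$.  By (1)
and Schur's lemma, their solution space has dimension one, so we may
take $g$ with entries in $K$.  Its $i$-th embedding is a flat
isomorphism $L_i\to L_i'$, which spans the space of flat sections of
$\Hom(L_i,L'_i)$.  By the theorem of the fixed part \cite[4.1.2]{De},
its Hodge components are flat, so it has pure type $(l,-l)$.  Since
$L_i$ and $L'_i$ have the same two Hodge types, $l=0$.  Hence it
preserves the Hodge lines.
\end{proof}

\subsection{Schwarzian derivatives}
Call a meromorphic function $h$ on $\HH^2$ {\em equivariant} if
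$h(\gamma\tau)=\gamma h(\tau)$ for all $\gamma\in\Gamma$.  The simplest
example is $\tau_1$.  For the analogous notion in one variable, see
\cite{ES}.  Any rational expression in the derivatives of $h$, with
respect to rational coordinates on $S$, which is unchanged by M\"obius
transformations of $h$ is a rational function on $S$.  In particular,
$dh=0$ defines an algebraic foliation $\F_h$.

For a vector field $D$ and a function $f$ with $Df\not\equiv0$, write
\[
\{f;D\}=\frac{D^3f}{Df}-\frac32\Bigl(\frac{D^2f}{Df}\Bigr)^2.
\]
The expression $\{h;D\}$ is a rational function of the coefficients of
$D$ and their derivatives.  It is unchanged by M\"obius transformations
of $h$, and hence so are its coefficients, once it is written in lowest
terms with one coefficient equal to $1$.  Therefore $\{h;D\}$ is
algebraic for every algebraic vector field $D$ not tangent to $\F_h$.

The second part of the following lemma is the usual uniqueness argument
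for transversely projective structures, see Sc\'ardua \cite{Sc} and
Loray-Pereira \cite{LP}.

\begin{lem} \label{lem:unique}
Let $h$ be an equivariant function.
\begin{enumerate}
\item No algebraic curve in $S'$ is invariant under $\F_h$.

\item Let $f$ be a non-constant local first integral of $\F_h$.  If
$\{f;D\}$ is algebraic for some algebraic vector field $D$ not tangent
to $\F_h$, then $f=g\circ h$ for some $g\in\PGL_2(\C)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) On the universal cover of the smooth part of an irreducible
invariant curve, $h$ is constant.  Its value is a point of $\PP^1$
fixed by the monodromy of the curve.  This contradicts
Lemma~\ref{lem:hodge}(1).

(2) Near a general point, write $f=\phi(h)$, and let ${\mathcal S}\phi$
be the ordinary Schwarzian derivative of $\phi$.  The chain rule gives
\[
\{f;D\}=\{h;D\}+{\mathcal S}\phi(h)\,(Dh)^2.
\]
Suppose that ${\mathcal S}\phi\not\equiv0$, and put
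$\theta={\mathcal S}\phi(h)^{1/2}dh$.  This form is closed.  It is
algebraic, because it vanishes on $\F_h$ and $\theta(D)$ is algebraic.
Write $\theta=dt$, so that $h$ is a function of $t$.  The Schwarzian
derivative of this function is $\{h;D/\theta(D)\}$.  It is an algebraic
first integral, and so it is constant by (1).  Hence $h$ is a M\"obius
function of $t$ or of $e^{\lambda t}$, and $\theta=dh/r(h)$ for a
non-zero polynomial $r$ of degree at most two.

Since $\theta$ is algebraic, $dh/r(h)$ has finitely many translates
under $\Gamma$.  So a subgroup of finite index in $\Gamma$ fixes the
non-zero element $r(h)\partial_h$ of $\mathfrak{sl}_2(\C)$.  Such a
subgroup is Zariski dense, which is a contradiction.  Thus
${\mathcal S}\phi=0$.
\end{proof}

\subsection{The modular first integral}
We apply Lemma~\ref{lem:unique} first to $\tau_1$, and then to the
function which this produces.

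\begin{prop} \label{prop:h}
The function
\begin{equation} \label{eq:h}
h=\tau_1-\frac{2\,(Y_1\tau_1)^2}{Y_1^2\tau_1+(6b+4c)\,Y_1\tau_1}
\end{equation}
is equivariant, and $\F=\F_h$.  The map $\beta\circ j$ lifts to a germ
of a biholomorphism $(\C^2,0)\to(\HH^2,e)$ for some point $e$.  Under
this identification, $h$ is a M\"obius function of $k$, and $d\tau_1$
is a non-zero multiple of $da$ at $e$.
\end{prop}
\begin{proof}
Work in the chart $a=1$, where $Y_1u=(3b+2c)u+v$.  Eliminating $v$
gives a linear equation of order two for $u$ along $Y_1$, with rational
coefficients.  So $\{u_2/u_1;Y_1\}$ is rational.  By \eqref{eq:ratios}
and Theorem~\ref{thm:MP}, $u_2/u_1$ is a first integral of
$\F_{\tau_1}$.  By Lemma~\ref{lem:unique}(2), we may choose the basis
of solutions so that $u_2=\tau_1u_1$.  Then
\[
v_2=\tau_1v_1+u_1\,Y_1\tau_1,\qquad u_1^2\,Y_1\tau_1=-\delta,\qquad
\frac{v_1}{u_1}=-\frac{Y_1^2\tau_1}{2\,Y_1\tau_1}-3b-2c.
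\]
Thus $v_2/v_1$ is given by \eqref{eq:h}, which is meromorphic on
$\HH^2$.  Replacing $\tau_1$ by a M\"obius transform amounts to a
change of basis, which transforms $v_2/v_1$ in the same way.  So $h$ is
equivariant and $\F=\F_h$.

Now let $U$ be a small ball about $0$ in the plane $c=1$.  On the
complement of a curve in $U$, the map $\beta\circ j$ has a multivalued
lift $\tau$ to $\HH^2$.  By analytic continuation, a branch of $\tau_1$
is a M\"obius function of the ratio $u_1/u_2$ of
Proposition~\ref{prop:morse}, and the corresponding branch of $h$ is a
M\"obius function of $k$.  In particular, $\tau_1$ is single-valued.
Since $\Gamma/\{\pm1\}$ acts faithfully on the first factor, $\tau$ is
single-valued as well.  By Riemann's extension theorem and the maximum
principle, it extends to a holomorphic map $U\to\HH^2$.  Let
$e=\tau(0)$.

By Proposition~\ref{prop:morse}, $d\tau_1$ is a non-zero multiple of
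$da$ at $0$.  The function $\tau_2$ is a non-constant first integral of
the foliation of $Y$, which is regular at $0$ with tangent
$\partial_a$.  So $\tau=e+(\zeta_1,\zeta_2^l)$ in suitable local
coordinates, with $l\ge1$.  Near a point of $\zeta_2=0$ other than the
origin, $j$ is injective.  Since $\beta$ is birational, $\tau$ is
generically injective there.  Hence $l=1$.
\end{proof}

\begin{cor} \label{cor:LR}
Let $V$ be a polynomial vector field whose foliation is the pull-back
of $\F$ by a dominant rational map.  Then $V$ satisfies neither
{\rm (L)} nor {\rm (R)}.
\end{cor}
\begin{proof}
Suppose that (L) holds, and let $\omega$ be a polynomial $1$-form
defining the foliation of $V$.  By Singer's theorem \cite{Si}, there is
a local first integral $f$ with $df=\mu\omega$ and $d\mu/\mu$ rational.
Regard $f$ as a local function on $S$, and let $D$ be a rational vector
field on $S$ not tangent to $\F$.  Then $D^2f/Df$ is algebraic, and so
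is $\{f;D\}$.  By Lemma~\ref{lem:unique}(2), $f=g\circ h$.  The
algebraic function $D^2f/Df$ is then meromorphic on $\HH^2$, and is
invariant under a subgroup of finite index in $\Gamma$.  For $\gamma$
in this subgroup, $g\gamma g^{-1}$ is affine.  This contradicts Zariski
density.

Suppose that (R) holds, with independent variable $\xi$ and dependent
variable $\eta$.  A Riccati equation has a local first integral $f$
which is a M\"obius function of $\eta$ for each fixed $\xi$.  Thus
$\{f;\partial_\eta\}=0$, and again $f=g\circ h$.  So $h$ restricts to a
non-constant algebraic function on a general curve
$\xi=\text{const}$, which is an algebraic curve.  The monodromy of this
curve is therefore finite, contrary to Lemma~\ref{lem:hodge}(1).
\end{proof}

\section{Algebraic Reductions} \label{sec:red}

Identify the germs $(\C^2,0)$, $(\HH^2,e)$, and $(S',e)$ by
Proposition~\ref{prop:h}.  The resulting map $(\C^2,0)\to(S',e)$ is an
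algebraic germ.  By Proposition~\ref{prop:morse}, we may write
\[
k=f_1f_2,\qquad f_1=a+O(2),\qquad f_2=b+O(2).
\]
Of the two separatrices, only $f_1=0$ is tangent to the foliation
$d\tau_1=0$.

\subsection{The obstruction}
A level curve of $\eta^m/\xi^n$ has one branch, while $k=0$ has two.
We show that an algebraic reduction forces these two to have the same
preimage.

\begin{thm} \label{thm:crit}
Let $\psi:(\C^2,0)\to(S',e)$ be an algebraic germ.  If $\psi^*\F$ is
algebraically reducible at $0$, then there are positive integers
$r_1,r_2$ such that $\psi^*(f_1^{r_2}/f_2^{r_1})$ is a unit at $0$.
\end{thm}
\begin{proof}
Let $\pi$ and $I=\eta^m/\xi^n$ be as in (A).  Choose an irreducible
\'etale neighborhood $(Z,z)$ of the origin on which both $\psi$ and
$\pi$ are morphisms.

{\em Step 1.  We replace $\pi$ by a finite map.}
If $n=0$, let $T=\C^2$.  Otherwise, let $T$ be the blow-up of $\C^2$ in
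the ideal $(\xi^n,\eta^m)$ at the origin.  This ideal has finite
colength, so $T$ is an algebraic surface.  Near the fiber over the
origin, $T$ is the closure of the graph of $I$, and $I$ is a
holomorphic map to $\PP^1$.  Since $m$ and $n$ are coprime, the level
curve of $I$ through a point of this fiber has exactly one branch
there.  The other points of the branch are smooth points of $T$.

The function $\pi^*I$ is not indeterminate at $z$.  For otherwise
infinitely many invariant curves would pass through $z$, and $\psi^*k$
would vanish on all of them.  So, after shrinking $Z$, the map $\pi$
lifts to a morphism $Z\to T$.  Let $\nu:W\to T$ be the normalization of
$T$ in the function field of $Z$.  Then $\nu$ is finite, and $Z\to T$
factors through a birational morphism $Z\to W$.  Let $w$ be the image
of $z$.  We regard $\psi$ as a rational map $W\dashrightarrow S'$.
Since $W$ is normal, it is locally irreducible.  So by analytic
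continuation, $\nu^*I$ is a first integral of $\psi^*\F$ on a full
neighborhood of $w$.

{\em Step 2.  The map $\psi$ is regular at $w$, and $\psi(w)=e$.}
Choose a projective compactification $\overline{S'}$ of $S'$, and a
resolution $\widehat W\to W$ on which $\psi$ becomes a morphism to
$\overline{S'}$.  The fiber over $w$ is compact and connected.  Its
image contains $e$, as one sees by letting general points of $Z$ tend
to $z$.  Suppose that the image is not a point.  Then some component of
the fiber maps onto a curve meeting $S'$.  The first integral $\nu^*I$
is constant on this component, so the component is invariant.  Hence
$h$ is locally constant along it, and its image is an invariant
algebraic curve.  This contradicts Lemma~\ref{lem:unique}(1).  So the
fiber maps to $e$, and the claim follows from the normality of $W$.

{\em Step 3.  Any two branches of $\psi^*k=0$ are related by an
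algebraic correspondence.}
Let $B$ and $B'$ be branches of this curve at $w$.  They are invariant,
so $\nu^*I$ is constant on them.  Since $\nu$ is finite, it maps each
of them onto the single branch of the level curve of $I$ through
$\nu(w)$.  Hence there are points $w_i\in B\setminus\{w\}$ and
$w'_i\in B'\setminus\{w\}$, tending to $w$, such that
$\nu(w_i)=\nu(w'_i)$ is a smooth point of $T$.  The map $\nu$ is open
at $w_i$ and at $w'_i$.  So $(w_i,w'_i)$ lies on a component of
$W\times_TW$ which dominates $T$.

After passing to a subsequence, these pairs lie on one such component,
and lift to points $o_i$ of its normalization $C$ which converge to a
point $o$ over $(w,w)$.  Let $\varphi,\varphi':C\dashrightarrow S'$ be
the two projections to $W$, followed by $\psi$.  Both are dominant and
regular at $o$, and both send $o$ to $e$.  The two pull-backs of $I$ to
$C$ agree, so $\varphi^*\F=\varphi'^*\F$.

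{\em Step 4.  The correspondence preserves each separatrix.}
Let $\tau,\tau':(C,o)\to(\HH^2,e)$ be the lifts of $\varphi$ and
$\varphi'$.  The functions $h\circ\tau$ and $h\circ\tau'$ are first
integrals of the same foliation, and both have algebraic Schwarzian
derivatives.  By Lemma~\ref{lem:unique}(2),
\[
h\circ\tau'=g\circ h\circ\tau\quad\text{for some }g\in\PGL_2(\C).
\]
Continue this identity along loops in a smooth Zariski open subset of
$C$ on which $\varphi$ and $\varphi'$ are regular.  Since $h$ is
equivariant, the two monodromy representations satisfy
$\rho'=g\rho g^{-1}$.  By Lemma~\ref{lem:hodge}(2), $g\in\PGL_2(K)$ and
$\tau'=g\tau$.

Evaluation at $o$ gives $ge=e$ and $gh(e)=h(e)$.  Since $\tau$ has
generic rank two, we also have $h\circ g=g\circ h$ near $e$.  Thus $g$
preserves the curve $f_1f_2=0$.  It also preserves the foliation
$d\tau_1=0$, so it cannot interchange the two branches.  Therefore
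\begin{equation} \label{eq:units}
\varphi'^*f_1/\varphi^*f_1\quad\text{and}\quad
\varphi'^*f_2/\varphi^*f_2\quad\text{are units near }o.
\end{equation}

{\em Step 5.  Conclusion.}
Let $r_1,r_2$ be the orders of $\psi^*f_1,\psi^*f_2$ along $B$.  They
are not both zero.  The function $G=\psi^*(f_1^{r_2}/f_2^{r_1})$ is a
unit at $w_i$ for large $i$.  By \eqref{eq:units}, its pull-back by the
second projection is a unit at $o_i$.  So $G$ has order zero along
$B'$.  Since $B'$ was arbitrary and $W$ is normal, $G$ is a unit at
$w$, and hence at $z$.  Both $\psi^*f_1$ and $\psi^*f_2$ vanish there,
so $r_1$ and $r_2$ are positive.
\end{proof}

\subsection{Resonant saddles}
We can now prove the results stated in the Introduction.

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
The line $y=0$ is invariant for \eqref{eq:cubic}, and on it
$\dot x=-x^2(x+16)$.  At $z=(-16,0)$ the eigenvalues are $-256$ and
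$320$, so $z$ is a $4:-5$ resonant saddle.  By
Proposition~\ref{prop:model} and Corollary~\ref{cor:LR}, neither (L)
nor (R) holds.

Substituting $b=a^3t$ in \eqref{eq:j} gives the map
\[
\sigma(a,t)=(x,y)=\bigl((4-5a^5t^2)^2/t,\ \ a^5t\,(4-5a^5t^2)^2\bigr).
\]
It sends $(0,-1)$ to $z$, and $(a^5,t+1)$ are local coordinates at $z$.
So near this point, $\sigma$ is a cyclic cover of degree five branched
along $y=0$.  Let $\psi$ be the germ at $(0,-1)$ of the map
$(a,t)\mapsto(a,a^3t)$, with values in $(\C^2,0)=(S',e)$.  The
pull-back by $\sigma$ of the foliation of \eqref{eq:cubic} is
$\psi^*\F$.  Hence
\[
\prod_{\epsilon^5=1}k(\epsilon a,\epsilon^3a^3t)
\]
descends to a holomorphic first integral of \eqref{eq:cubic} near $z$.
It vanishes at $z$ and is not identically zero.  So the saddle is
integrable.

Suppose that (A) holds at $z$.  Composing with $\sigma$ shows that
$\psi^*\F$ is algebraically reducible.  Since $f_1=a+O(2)$, the
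function $\psi^*f_1$ is $a$ times a unit.  By Theorem~\ref{thm:crit},
$\psi^*k$ then vanishes only on $a=0$.  But the saddle has a second
separatrix, transverse to $y=0$.  Its preimage under $\sigma$ is an
invariant curve through $(0,-1)$ which is not contained in $a=0$, and
the first integral $\psi^*k$ vanishes on it.  This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Begin with the foliation $j^*\F$ of $\C^2$ and the curve $f_1f_2=0$ at
the origin, and blow up double points of the total transform of this
curve repeatedly.  At each double point, the pull-backs of $f_1$ and
$f_2$ are units times monomials in local equations $\zeta_1,\zeta_2$ of
the two branches.  The matrix of exponents has determinant $\pm1$.  If
the exponents of $k$ at one double point are $(p,q)$, then blowing it
up gives double points with exponents $(p+q,q)$ and $(p,p+q)$.  We
start from $(1,1)$, so by the Euclidean algorithm every coprime pair
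occurs.

Choose a double point $z$ with exponents $(p,q)$, and a standard affine
chart $\C^2$ of the blow-up containing it.  The foliation $j^*\F$ and
its two formal separatrices are defined over $\Q$, and so are the
centers of the blow-ups.  In this chart, the foliation is therefore
given by a polynomial vector field $V$ with coprime components and
integer coefficients.  After absorbing a unit in $\zeta_1$, it has the
first integral $\zeta_1^p\zeta_2^q$ at $z$.  So $V$ is a unit times
$q\zeta_1\partial_{\zeta_1}-p\zeta_2\partial_{\zeta_2}$, and $z$ is an
integrable $p:-q$ resonant saddle.  Corollary~\ref{cor:LR} excludes (L)
and (R).  The exponent vectors of $f_1$ and $f_2$ are linearly
independent, so Theorem~\ref{thm:crit} excludes (A).
\end{proof}

\begin{rem} \label{rem:nodes}
Condition (A) does not change if arbitrary nodes, that is, singular
points in the Poincar\'e domain, are allowed as targets.  By the
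Poincar\'e-Dulac theorem, the nodes not covered by (A) are defined by
one of the closed forms
\[
\theta=d\eta/\eta-\lambda\,d\xi/\xi\quad(\lambda\notin\Q),\qquad
\theta=d(\eta/\xi^n)-d\xi/\xi.
\]
Suppose that $\pi^*\theta$ defines a saddle with first integral
$f=\zeta_1^p\zeta_2^q$.  Then $\pi^*\theta=\phi(f)\,df$, with $\phi$
meromorphic.  In the first case, a comparison of residues shows that
$\pi^*\xi$ and $\pi^*\eta$ are units times powers of $f$.  In the
second case it shows this for $\pi^*\xi$.  It follows that
$\pi^*(\eta/\xi^n)$ is the sum of a meromorphic function of $f$ and a
holomorphic function, so it is either holomorphic or a unit times a
negative power of $f$.  In all cases, $\pi$ lifts through a sequence of
point blow-ups of the node to an algebraic germ whose target is a
regular point of the foliation.  Thus (A) holds with $n=0$.
\end{rem}

\end{document}
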